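\documentclass[letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\End}{\mathbf{End}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{The triangle inequality for interleavings as a consequence of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Silva, Munch and Stefanou proved that a lax action of $[0,\infty)$ on a category, called a flow, induces an extended pseudometric on its objects, and that colax equivariant functors are $1$-Lipschitz.
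Their proof has two independent diagram chases, the larger of which establishes the triangle inequality.
We show that the smaller one suffices for both statements.
The reason is that the axioms of a flow say, term for term, that the functor sending an object to its orbit is colax equivariant.
Applied to this functor, the stability calculation reduces the triangle inequality to the usual argument for persistence modules.
The proof is self-contained and makes no strictness or invertibility assumptions.
\end{abstract}

\tableofcontents

%---------------------------------------------------------------
\section{Introduction}

A distance between topological summaries of data is expected to have two properties.
It should satisfy the triangle inequality, and the constructions that produce the summaries should be Lipschitz with respect to it.
For the interleaving distance of Chazal et al.~\cite{Chazal2009}, and for its extensions to functor categories by Bubenik et al.~\cite{Bubenik2014,Bubenik2015}, both properties have short formal proofs.

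De Silva, Munch and Stefanou~\cite{deSilva2018} extended these results to any category $\CC$ with a flow $\TT$.
Their main theorem says that the interleaving construction is a functor from categories with a flow to Lawvere metric spaces.
It consists of two assertions:\footnote{These are Theorems 2.5 and 4.2 in the arXiv version of~\cite{deSilva2018}, combined there as Theorem 5.1.}
\begin{itemize}
\item[(i)] the interleaving distance of a flow is an extended pseudometric;
\item[(ii)] every colax $[0,\infty)$-equivariant functor is $1$-Lipschitz.
\end{itemize}
The difficulty is that a flow is lax: $\TT_\e\TT_\zeta$ is related to $\TT_{\e+\zeta}$ only by a natural transformation, which need not be invertible.
Keeping track of these transformations in~(i) leads, in~\cite{deSilva2018}, to a diagram with twenty vertices.
A second, much smaller diagram proves~(ii).

The simplest earlier route known to us comes from Scoccola's thesis~\cite{Scoccola2020}.
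There a flow gives rise to a `locally persistent category', a graded form of the Kleisli category, and the distance is studied in such categories in general.
The coherence calculations move into the check that this construction is an enriched category.
McFaddin and Needham~\cite{McFaddin2026} prove pseudometric and stability theorems for more general monoidal actions and for $2$-categories, but they restrict themselves to strict actions.

In this paper we prove (ii) first and obtain (i) from the same calculation.
Every object $a$ has an orbit $t\mapsto\TT_t a$, which is a persistence module with values in $\CC$.
The passage from objects to orbits is colax equivariant, and this needs no calculation, because the required equations are the axioms of the flow.
The lemma that proves~(ii) therefore applies to it, and supplies the identities needed for~(i).

The ingredients have earlier sources.
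Lemma~\ref{lemma:transport} is the stability calculation of~\cite{deSilva2018}, carried out for arbitrary morphisms rather than for an interleaving.
A flow is a graded monad, and the orbit of $a$ underlies the free graded algebra on $a$ of Fujii, Katsumata and Melli\`es~\cite{Fujii2016}; see also Street~\cite{Street1972}.
The operations $*$ and $\sharp$ below are the graded forms of Kleisli composition and extension~\cite{Manes1976}.
A relative of the orbit, the hom-tree, was used in~\cite{deSilva2015} to bound the Reeb graph interleaving distance from below.
What we add is the observation that the coherence argument for~(i) is a special case of the one for~(ii), so that only one of them has to be made.

\paragraph{Outline}
Section~\ref{sec:flows} recalls the definitions, and Section~\ref{sec:example} gives the one example that we need.
Section~\ref{sec:stability} contains the proofs of (ii) and (i).
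In Section~\ref{sec:conclusion} we state the two results in functorial form and compare the proof with the earlier ones.

%---------------------------------------------------------------
\section{Interleavings on categories with a flow}
\label{sec:flows}

The definitions in this section are those of~\cite{deSilva2018}, with the diagrams written as equations.
Juxtaposition of a functor and a natural transformation denotes whiskering.

\subsection{Categories with a flow}

\begin{definition}
A \textbf{flow} $(\TT,u,\mu)$ on a category $\CC$ is given by a functor $\TT:([0,\infty),\leq)\to\End(\CC)$ and natural transformations $u:I_\CC\Rightarrow\TT_0$ and $\mu_{\e,\zeta}:\TT_\e\TT_\zeta\Rightarrow\TT_{\e+\zeta}$ satisfying
\begin{align}
\mu_{t,0}\circ\TT_t u&=I_{\TT_t},
\tag{F1}\label{F1}\\
\mu_{t,\zeta}\circ\TT_t\TT_{(\e\leq\zeta)}&=\TT_{(t+\e\leq t+\zeta)}\circ\mu_{t,\e},
\tag{F2}\label{F2}\\
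\mu_{t,\e+\zeta}\circ\TT_t\mu_{\e,\zeta}&=\mu_{t+\e,\zeta}\circ\mu_{t,\e}\TT_\zeta,
\tag{F3}\label{F3}\\
\mu_{t,\e}\circ\TT_{(s\leq t)}\TT_\e&=\TT_{(s+\e\leq t+\e)}\circ\mu_{s,\e},
\tag{F4}\label{F4}\\
\mu_{0,\e}\circ u\TT_\e&=I_{\TT_\e}
\tag{F5}\label{F5}
\end{align}
for all nonnegative values of the indices for which they make sense.
\end{definition}

Equations \eqref{F2} and \eqref{F4} express the naturality of $\mu$ in each of its two indices.
In~\cite{deSilva2018} they are drawn as a single square.

\subsection{Weak interleavings}

An \textbf{$\e$-morphism from $a$ to $b$} is a morphism $f:a\to\TT_\e b$, with $\e$ and $b$ regarded as part of the data.
Given also a $\zeta$-morphism $g:b\to\TT_\zeta c$, we abbreviate
\[
g*f:=\mu_{\e,\zeta,c}\circ\TT_\e g\circ f\;:\;a\to\TT_{\e+\zeta}c,
\qquad
e_{\e,a}:=\TT_{(0\leq\e),a}\circ u_a\;:\;a\to\TT_\e a.
\]
This is only notation; no algebraic properties of $*$ are assumed.

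\begin{definition}
A \textbf{weak $\e$-interleaving} of $a$ and $b$ is a pair $\phi:a\to\TT_\e b$, $\psi:b\to\TT_\e a$ with
\begin{equation}
\label{eq:interleaving}
\psi*\phi=e_{2\e,a}
\qquad\text{and}\qquad
\phi*\psi=e_{2\e,b}.
\end{equation}
The \textbf{interleaving distance} $d_{(\CC,\TT)}(a,b)$ is the infimum of the $\e\geq0$ that admit such a pair, where $\inf\emptyset=\infty$.
\end{definition}

The two equations~\eqref{eq:interleaving} are the two pentagons of~\cite{deSilva2018}.

%---------------------------------------------------------------
\section{Example: the shift flow}
\label{sec:example}

Let $\CC^{[0,\infty)}$ be the category of functors $X:([0,\infty),\leq)\to\CC$, that is, of persistence modules with values in $\CC$.
Write $X_{(s\leq t)}:X_s\to X_t$ for the structure maps.
Let $\Sigma_\e$ be precomposition with $t\mapsto t+\e$, and let $\Sigma_{(\e\leq\zeta),X}$ have components $X_{(t+\e\leq t+\zeta)}$.
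Then $\Sigma_0$ is the identity and $\Sigma_\e\Sigma_\zeta=\Sigma_{\e+\zeta}$, so we may take $u$ and $\mu$ to be identities.
This defines the \textbf{shift flow}.
Indeed, \eqref{F1}, \eqref{F3} and \eqref{F5} involve only identities, while in \eqref{F2} and in \eqref{F4} the two sides have the same structure maps as their components.

For $F:X\to\Sigma_\e Y$ and $G:Y\to\Sigma_\zeta Z$, our abbreviations become
\begin{equation}
\label{eq:shift}
(G*F)_t=G_{t+\e}\circ F_t,
\qquad
(e_{\e,X})_t=X_{(t\leq t+\e)}.
\end{equation}
Thus the weak interleavings of the shift flow are the ordinary interleavings of persistence modules.

%---------------------------------------------------------------
\section{Stability Theorems}
\label{sec:stability}

\subsection{Stability of equivariant functors}

\begin{definition}[\cite{deSilva2018}]
Let $(\CC,\TT,u,\mu)$ and $(\DD,\SS,v,\lambda)$ be categories with a flow.
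A functor $\HH:\CC\to\DD$ equipped with natural transformations $\eta_\e:\HH\TT_\e\Rightarrow\SS_\e\HH$, $\e\geq0$, is \textbf{colax $[0,\infty)$-equivariant} if
\begin{align}
\eta_0\circ\HH u&=v\HH,
\tag{E1}\label{E1}\\
\eta_\zeta\circ\HH\TT_{(\e\leq\zeta)}&=\SS_{(\e\leq\zeta)}\HH\circ\eta_\e,
\tag{E2}\label{E2}\\
\eta_{\e+\zeta}\circ\HH\mu_{\e,\zeta}&=\lambda_{\e,\zeta}\HH\circ\SS_\e\eta_\zeta\circ\eta_\e\TT_\zeta.
\tag{E3}\label{E3}
\end{align}
\end{definition}

Such a functor carries an $\e$-morphism $f:a\to\TT_\e b$ to the $\e$-morphism
\[
f^\HH:=\eta_{\e,b}\circ\HH f\;:\;\HH a\to\SS_\e\HH b.
\]

\begin{lemma}
\label{lemma:transport}
For all $f:a\to\TT_\e b$ and $g:b\to\TT_\zeta c$,
\[
(g*f)^\HH=g^\HH*f^\HH
\qquad\text{and}\qquad
(e_{\e,a})^\HH=e_{\e,\HH a}.
\]
\end{lemma}

\begin{proof}
By \eqref{E3} and then the naturality of $\eta_\e$ at $g$,
\begin{align*}
(g*f)^\HH
&=\eta_{\e+\zeta,c}\circ\HH\mu_{\e,\zeta,c}\circ\HH\TT_\e g\circ\HH f\\
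&=\lambda_{\e,\zeta,\HH c}\circ\SS_\e\eta_{\zeta,c}\circ\eta_{\e,\TT_\zeta c}\circ\HH\TT_\e g\circ\HH f\\
&=\lambda_{\e,\zeta,\HH c}\circ\SS_\e\eta_{\zeta,c}\circ\SS_\e\HH g\circ\eta_{\e,b}\circ\HH f
\;=\;g^\HH*f^\HH.
\end{align*}
By \eqref{E2} and then \eqref{E1},
\[
(e_{\e,a})^\HH
=\eta_{\e,a}\circ\HH\TT_{(0\leq\e),a}\circ\HH u_a
=\SS_{(0\leq\e),\HH a}\circ\eta_{0,a}\circ\HH u_a
=e_{\e,\HH a}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{theorem:stability}
If $\HH:(\CC,\TT)\to(\DD,\SS)$ is colax $[0,\infty)$-equivariant, then for all objects $a,b$ of $\CC$,
\[
d_{(\DD,\SS)}(\HH a,\HH b)\leq d_{(\CC,\TT)}(a,b).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:transport}, if $(\phi,\psi)$ satisfies~\eqref{eq:interleaving} then so does $(\phi^\HH,\psi^\HH)$, with the same $\e$.
\end{proof}

\subsection{Stability of orbits}

Fix a category with a flow $(\CC,\TT,u,\mu)$.
Exchanging the two arguments of $\TT$ gives the \textbf{orbit functor}
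\[
\OO:\CC\to\CC^{[0,\infty)},
\qquad
(\OO a)_t=\TT_t a,
\quad
(\OO a)_{(s\leq t)}=\TT_{(s\leq t),a},
\quad
(\OO f)_t=\TT_t f.
\]

\begin{lemma}
\label{lemma:orbit}
The functor $\OO:(\CC,\TT)\to(\CC^{[0,\infty)},\Sigma)$ is colax $[0,\infty)$-equivariant, with
\[
(\eta_{\e,a})_t:=\mu_{t,\e,a}\;:\;\TT_t\TT_\e a\to\TT_{t+\e}a.
\]
\end{lemma}

\begin{proof}
These maps are natural in $t$ by \eqref{F4}, and natural in $a$ because $\mu_{t,\e}$ is.
So they define a natural transformation $\eta_\e:\OO\TT_\e\Rightarrow\Sigma_\e\OO$.
For the shift flow, $v$ and $\lambda$ are identities and $(\Sigma_\e\eta_\zeta)_t=\mu_{t+\e,\zeta}$.
Hence the components at $t$ of \eqref{E1}, \eqref{E2}, \eqref{E3} are exactly \eqref{F1}, \eqref{F2}, \eqref{F3}.
\end{proof}

For $f:a\to\TT_\e b$, write $f^\sharp:=f^\OO$.
This is a morphism of persistence modules $\OO a\to\Sigma_\e\OO b$, with components
\[
f^\sharp_t=\mu_{t,\e,b}\circ\TT_t f\;:\;\TT_t a\to\TT_{t+\e}b.
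\]
In this notation the definition of $*$ reads
\begin{equation}
\label{eq:star}
g*f=g^\sharp_\e\circ f,
\end{equation}
and by~\eqref{eq:shift}, the case $\HH=\OO$ of Lemma~\ref{lemma:transport} reads
\begin{equation}
\label{eq:sharp}
(g*f)^\sharp_t=g^\sharp_{t+\e}\circ f^\sharp_t,
\qquad
(e_{\e,a})^\sharp_t=\TT_{(t\leq t+\e),a}.
\end{equation}

\subsection{The triangle inequality}

Equations \eqref{eq:star} and \eqref{eq:sharp} turn $*$ into ordinary composition in $\CC$.
We can therefore compose interleavings as one does for persistence modules~\cite{Bubenik2014}, with no further mention of $\mu$.

\begin{theorem}
\label{theorem:pseudometric}
For every flow $\TT$ on $\CC$, the distance $d=d_{(\CC,\TT)}$ is an extended pseudometric on the objects of $\CC$.
More precisely, if $(\phi,\psi)$ is a weak $\e$-interleaving of $a,b$ and $(\phi',\psi')$ is a weak $\zeta$-interleaving of $b,c$, then $(\phi'*\phi,\ \psi*\psi')$ is a weak $(\e+\zeta)$-interleaving of $a,c$.
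\end{theorem}

\begin{proof}
We compute
\begin{align*}
(\psi*\psi')*(\phi'*\phi)
&=\psi^\sharp_{\e+2\zeta}\circ(\psi')^\sharp_{\e+\zeta}\circ(\phi')^\sharp_\e\circ\phi
&&\text{by \eqref{eq:star} and \eqref{eq:sharp}}\\
&=\psi^\sharp_{\e+2\zeta}\circ\TT_{(\e\leq\e+2\zeta),b}\circ\phi
&&\text{by \eqref{eq:sharp} and }\psi'*\phi'=e_{2\zeta,b}\\
&=\TT_{(2\e\leq2\e+2\zeta),a}\circ\psi^\sharp_\e\circ\phi
&&\text{since $\psi^\sharp_t$ is natural in $t$}\\
&=e_{2(\e+\zeta),a}
&&\text{since }\psi^\sharp_\e\circ\phi=\psi*\phi=e_{2\e,a}.
\end{align*}
Exchanging $(a,\e,\phi,\psi)$ with $(c,\zeta,\psi',\phi')$ gives the other equation in~\eqref{eq:interleaving}.
Taking infima over $\e$ and $\zeta$ yields $d(a,c)\leq d(a,b)+d(b,c)$ when the right side is finite, and otherwise there is nothing to prove.

Symmetry is built into~\eqref{eq:interleaving}.
Finally, \eqref{eq:star} and \eqref{eq:sharp} give $e_{0,a}*e_{0,a}=\TT_{(0\leq0),a}\circ e_{0,a}=e_{0,a}$, so $d(a,a)=0$.
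\end{proof}

%---------------------------------------------------------------
\section{Concluding Remarks}
\label{sec:conclusion}

\subsection{Weak interleavings viewed as interleavings of orbits}

Axiom~\eqref{F5} played no part in the proofs.
It gives the following description of the pentagons, which is not needed for the main theorem.

\begin{corollary}
A pair $\phi:a\to\TT_\e b$, $\psi:b\to\TT_\e a$ is a weak $\e$-interleaving if and only if $(\phi^\sharp,\psi^\sharp)$ is an ordinary $\e$-interleaving of the persistence modules $\OO a$ and $\OO b$.
\end{corollary}

\begin{proof}
For any $f:x\to\TT_\delta y$, the naturality of $u$ and \eqref{F5} give $f^\sharp_0\circ u_x=\mu_{0,\delta,y}\circ u_{\TT_\delta y}\circ f=f$.
So the equations~\eqref{eq:interleaving} hold if and only if they hold after $\sharp$ is applied to both sides.
Now use Lemma~\ref{lemma:transport} with $\HH=\OO$.
\end{proof}

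The orbit functor is nevertheless not an isometry in general.
On $\Set$, let every $\TT_\e$ be the free abelian group monad, with its unit and multiplication, and let every $\TT_{(\e\leq\zeta)}$ be the identity.
A one-point set and a two-point set have isomorphic orbits, since $\mathbb{Z}$ and $\mathbb{Z}^2$ are in bijection.
Their distance is infinite, since a weak interleaving would give a group isomorphism $\mathbb{Z}\cong\mathbb{Z}^2$.
This is why Theorem~\ref{theorem:pseudometric} uses the identities of Lemma~\ref{lemma:transport} and not merely the inequality of Theorem~\ref{theorem:stability}.

\subsection{Summary theorem}

The composite of colax equivariant functors $(\HH,\eta)$ and $(\KK,\theta)$ is $(\KK\HH,\ \theta_\e\HH\circ\KK\eta_\e)$.
Each of \eqref{E1}--\eqref{E3} for the composite follows by applying that axiom for $\HH$ and then for $\KK$, followed in the case of \eqref{E3} by the naturality of $\theta_\e$.
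With this composition, categories with a flow form the metacategory $[0,\infty)\text{-}\mathbf{ACT}$ of~\cite{deSilva2018}.

\begin{theorem}[de Silva, Munch and Stefanou~\cite{deSilva2018}]
Sending $(\CC,\TT)$ to its class of objects with the distance $d_{(\CC,\TT)}$, and a colax $[0,\infty)$-equivariant functor to its map on objects, defines a functor from $[0,\infty)\text{-}\mathbf{ACT}$ to the metacategory of symmetric Lawvere metric spaces and $1$-Lipschitz maps.
\end{theorem}

\begin{proof}
The assignment is well defined on objects by Theorem~\ref{theorem:pseudometric} and on morphisms by Theorem~\ref{theorem:stability}.
Passing from a functor to its map on objects preserves identities and composites.
\end{proof}

\subsection{Discussion}

The proof above has the same hypotheses and conclusions as the original, and it produces the same interleavings.
The difference lies in what has to be verified.

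In~\cite{deSilva2018}, the diagram for the triangle inequality passes through the fourfold composite $\TT_\e\TT_\zeta\TT_\zeta\TT_\e$ and invokes associativity three times.
Here that diagram is absent.
Each of \eqref{F1}--\eqref{F4} is quoted once, unchanged, in Lemma~\ref{lemma:orbit}.
The only calculation with coherence transformations in Section~\ref{sec:stability} is Lemma~\ref{lemma:transport}, which stability requires in any case.

A proof through locally persistent categories needs three things.
The first is that $*$ is associative, unital, and compatible with the maps $\TT_{(\e\leq\zeta)}$ in each argument.
The second is that colax equivariant functors preserve this structure.
The third is that interleavings compose in an enriched category of this kind.
Lemma~\ref{lemma:transport} and Theorem~\ref{theorem:pseudometric} correspond to the second and third.
The first group of calculations is replaced by a second use of Lemma~\ref{lemma:transport}, and no enriched category is constructed.
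This is a comparison of methods rather than of the length of the text of~\cite{Scoccola2020}, whose framework serves many other purposes.
The saving is smaller than the saving over the original proof, but it is of the same kind: one coherence calculation does the work of two.

%---------------------------------------------------------------
\end{document}
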